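# The exact threshold for noisy adaptive group testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $1+o(1)$, the number of adaptive noisy group tests needed to identify $k$ defectives among $n$ items, for all $1\le k\le n/2$. A three-stage algorithm with running time $O(n\log n)$ attains the threshold, and a strong converse holds for all adaptive algorithms. Under symmetric noise and $k=\Theta(n^\theta)$, the capacity bound is tight exactly when $\theta\le\theta^*$, for an explicit $\theta^*>1/2$. For $\theta\ge\theta^*$, two stages do not suffice. We also determine the dependence on the target error probability.

## 1. Introduction

### Model

An unknown set $S\subseteq[n]$ of $k$ items is defective. A *pool* $X\subseteq[n]$ is *positive* if it meets $S$, and *negative* otherwise. Testing a pool returns a fresh sample from $W_1$ if the pool is positive, and from $W_0$ if it is negative. Here $W_0\ne W_1$ are fixed, known distributions on a finite alphabet, and $W_0$ has full support. *Symmetric noise* means $W_0=\mathrm{Ber}(\rho)$ and $W_1=\mathrm{Ber}(1-\rho)$, with $0<\rho<1/2$.

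An algorithm may be randomized and adaptive. It stops after $T$ tests and outputs $\hat S$. In an algorithm with *stages*, the pools of each stage may depend on outcomes from earlier stages only.

Logarithms are natural, and $\mathsf H$ denotes entropy. Put
$$W_p=pW_1+(1-p)W_0,\qquad I(p)=\mathsf H(W_p)-p\mathsf H(W_1)-(1-p)\mathsf H(W_0),$$
$$C=\max_p I(p),\qquad D=\mathrm{KL}(W_1\|W_0).$$
For symmetric noise, $C=\log2-\mathsf H(\mathrm{Ber}(\rho))$ and $D=(1-2\rho)\log\frac{1-\rho}\rho$.

### Previous results

We state these for symmetric noise and omit factors $1+o(1)$. See [8] for a survey.

**Upper bounds.** Teo and Scarlett [1, Theorem 3] treat unknown $k$ with $k=\omega(\log n)$ and $k=o(n)$. For $\delta\ge e^{-o(k)}$ they obtain error $O(\delta)+O(n^{-c})$ with
$$\mathbb ET\le \frac{k\log(n/k)}C+\inf_{\rho<\zeta<1-\rho}\max\left\{\frac{k\log(k/\delta)}{\mathrm{KL}(\zeta\|\rho)},\frac{k\log(1/\delta)}{\mathrm{KL}(\zeta\|1-\rho)}\right\}.\tag{1}$$
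When $\delta\to0$ slowly, this becomes
$$\frac{k\log(n/k)}C+\frac{k\log k}D,\tag{2}$$
which Scarlett [4] had attained in four stages. A three-stage scheme using exhaustive search [3] does slightly better than (2). Chen and Scarlett [5] and Coja-Oghlan et al. [6] later found exact thresholds for particular non-adaptive designs. The bounds of [3, 5, 6] equal $k\log(n/k)/C$ when $k=\Theta(n^\theta)$ with $\theta$ small enough.

**Lower bounds.** The known lower bound in the sublinear regime is
$$\max\left\{\frac{k\log(n/k)}C,\ \frac{k\log k}{\log\frac{1-\rho}{\rho}}\right\}.\tag{3}$$
The first term is the capacity bound [2]. The second is due to Scarlett [3], and requires the algorithm to work for both $k$ and $k-1$ defectives. He conjectured that this requirement does not affect the fundamental limit.

**Linear regime.** When each item is defective independently with constant probability $\alpha$, Hintze, Krieg, Scheftelowitsch and Zhu [7] proved that the adaptive threshold is $\alpha n\log n/D$. They also cover asymmetric binary noise.

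To my knowledge, the adaptive threshold for $k=\Theta(n^\theta)$ under symmetric noise was known only for small $\theta$.

### New results

For $1\le k\le n/2$ and $0<\delta\le1$, define
$$\boxed{\,T^*(n,k,\delta)=k\min_{0<p<1}\max\left\{\frac{\log(n/k)}{I(p)},\ \frac{\log(n/\delta)}{pD}\right\}}$$
and write $T^*(n,k)=T^*(n,k,1)$. Asymptotics are for $n\to\infty$. Implied constants may depend on the channel and on fixed parameters such as $\eta$, but not on $k$ or $\delta$.

**Theorem 1 (threshold).** Fix $\eta\in(0,1)$. The following hold uniformly for $1\le k\le n/2$.

(a) There is a three-stage algorithm that, given $k$, uses at most $(1+\eta)T^*(n,k)$ tests and $O(n\log n)$ operations. For every $S$ of size $k$, it outputs $S$ with probability $1-o(1)$.

(b) If $S$ is a uniformly random $k$-set, then every adaptive algorithm, even one that knows $k$, satisfies
$$\mathbb P\big(\hat S=S,\ T\le(1-\eta)T^*(n,k)\big)\le n^{-\Omega(1)}.$$

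**Theorem 2 (unknown $k$, any error probability).**

(a) For each $\eta>0$ there is $k_0$ with the following property. For all $n\ge2k_0$ and $\delta\in(0,1)$, some algorithm given only $n$ and $\delta$ has error at most $\delta$ for every $S\subseteq[n]$, and has $\mathbb ET\le(1+\eta)T^*(n,|S|,\delta)$ whenever $k_0\le|S|\le n/2$.

(b) Suppose an algorithm has error at most $\delta$ both on a uniform $k$-set and on a uniform $(k-1)$-set. Then $\mathbb ET\ge(1-\delta-o(1))T^*(n,k,\delta)$ on a uniform $k$-set.

Taking $\delta\to0$ slowly shows that, for $k\to\infty$, knowing $k$ does not change the threshold. This confirms the conjecture of [3].

**Symmetric noise.** Let $k=\Theta(n^\theta)$ with $0<\theta<1$, and put $\theta^*=1-2C/D$. Then
$$T^*(n,k)\sim\begin{cases}\dfrac{k\log(n/k)}C,&\theta\le\theta^*,\\[2mm] \dfrac{k\log n}{qD},&\theta\ge\theta^*,\text{ where }q\in[\tfrac12,1)\text{ solves }I(q)=(1-\theta)qD.\end{cases}\tag{4}$$
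We have $\theta^*>1/2$ at every noise level. Moreover,
$$T^*(n,k,\delta)\le\frac{k\log(n/k)}C+\frac kD\max\left\{0,\log\frac{k^2}{n\delta}\right\},\tag{5}$$
whereas the second term of (1) is at least $\frac kD\log\frac k\delta$. So the leading constant in (2) is strictly improved for every $\theta$ and $\rho$.

For $\rho=0.11$ we have $\theta^*\approx0.575$, and the coefficients of $k\log n$ are as follows.

| $\theta$ | Lower bound (3) | Exact threshold | Upper bound (2) |
|---|---|---|---|
| 0.5 | 1.442 | **1.442** | 1.749 |
| 0.8 | 0.577 | **0.792** | 1.068 |
| 0.9 | 0.430 | **0.687** | 0.840 |

In the last two theorems the noise is symmetric, $k$ is known, and $S$ is a uniform $k$-set.

**Theorem 3 (three stages are needed).** Let $k=\Theta(n^\theta)$ with $\theta^*\le\theta<1$. There is $\eta>0$ such that no sequence of two-stage algorithms with at most $(1+\eta)T^*(n,k)$ tests has error tending to $0$.

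**Theorem 4 (known $k$, small error).** For $1\le k\le n/2$ and any $\delta=\delta_n\to0$, the least expected number of tests for error at most $\delta$ is
$$(1+o(1))\left(T^*(n,k)+\frac{\log(1/\delta)}D\right).$$

### Ideas and credit

The bound (2) pays once to locate each defective and again to certify it. We use the same tests for both tasks. Suppose a bin holds one defective, and each test includes each item of the bin with probability $p$. A test then gives $I(p)$ nats about which item is defective. It also gives $pD$ nats of evidence for that item against the hypothesis that the bin has no defective.

This evidence does not rule out confusing an item with a true defective in the same bin. In that event, however, the true defective is missing from our list, and a cheap final search finds it. Spreading each item's evidence over many independent bins lets us discard the affected evidence without a fourth stage.

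Hashing into bins and coding within them come from [9, 4]. The final search for missed defectives comes from [3], building on [10]. Item-by-item decoding follows [11], and the three-stage outline resembles that of [7]. The converse uses tests containing exactly one defective, as in [3, 7]. It combines them with a change of measure in the style of [12] and of capacity per unit cost [13]. Theorem 4 adapts the feedback-coding arguments of [14, 15].

## 2. Elementary facts

Write $\ell=\log(n/k)$, $\Lambda=\log(n/\delta)$ and $T^*=T^*(n,k,\delta)$. Direct calculation gives
$$I(p)=(1-p)\mathrm{KL}(W_0\|W_p)+p\,\mathrm{KL}(W_1\|W_p)=pD-\mathrm{KL}(W_p\|W_0),$$
$$I'(p)=\mathrm{KL}(W_1\|W_p)-\mathrm{KL}(W_0\|W_p),\qquad I''(p)\le-\sum_y(W_1(y)-W_0(y))^2<0.$$
Also $I(0)=I(1)=0$. Let $p_0$ be the maximizer of $I$. Since $I(p)\le pD$, we have $k\Lambda/D\le T^*\le k\Lambda/C$.

Both $\ell/I(p)$ and $\Lambda/(pD)$ decrease on $(0,p_0]$. On $[p_0,1)$, the first increases to infinity and the second decreases. So the minimizer $q$ in the definition of $T^*$ satisfies
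$$\begin{aligned}&q=p_0,\quad T^*=k\ell/C&&\text{if }\ell/C\ge\Lambda/(p_0D),\\ &q>p_0,\quad T^*=k\ell/I(q)=k\Lambda/(qD)&&\text{otherwise.}\end{aligned}\tag{6}$$

For symmetric noise $p_0=1/2$, which gives (4). With $x=1-2\rho$,
$$D=\sum_{j\ge1}\frac{2x^{2j}}{2j-1}>\sum_{j\ge1}\frac{2x^{2j}}{j(2j-1)}=4C,$$
so $\theta^*>1/2$.

To prove (5), put $z=\max\{0,\Lambda-2\ell\}/D$, $m=\ell/C+z$ and $p=(\ell/(2C)+z)/m$. Concavity gives $mI(p)\ge\ell$, and $D>4C$ gives $mpD\ge\Lambda$. Hence $T^*\le km$.

## 3. The converse

Consider an algorithm that makes exactly $t$ tests, with pools $X_s$ and outcomes $Y_s$. Call test $s$ *solo for $i$* if $X_s\cap S=\{i\}$. For $i\in S$, put
$$L_i=\sum_{s\text{ solo for }i}\log\frac{W_1(Y_s)}{W_0(Y_s)}.$$

**Lemma 5.** Suppose that, when run on a uniform $(k-1)$-set, the algorithm outputs a set of size $k$ with probability at most $\delta$. (This always holds with $\delta=1$.) Then, for a uniform $k$-set $S$,
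$$\mathbb E\Big[\mathbf 1\{\hat S=S\}\,\frac1k\sum_{i\in S}e^{-L_i}\Big]\le\frac{\delta}{n-k+1}\le\frac{2\delta}n.$$

*Proof.* Let $\mathbb P_S$ denote the law when the defective set is $S$. Fix the random seed and an outcome sequence that is possible under $S$. These determine the pools. Removing $i$ from $S$ changes the status of exactly the tests that are solo for $i$, so it multiplies the probability of the sequence by $e^{-L_i}$. Hence
$$\mathbb E_S[\mathbf 1\{\hat S=S\}e^{-L_i}]\le\mathbb P_{S\setminus\{i\}}(\hat S=S).$$
Summed over all $S$ and $i\in S$, the right side is
$$\sum_{|S'|=k-1}\ \sum_{i\notin S'}\mathbb P_{S'}(\hat S=S'\cup\{i\})\le\delta\binom n{k-1}.$$
Divide by $k\binom nk=(n-k+1)\binom n{k-1}$. ∎

**Proposition 6.** Fix $\eta\in(0,1)$. Suppose an algorithm has error at most $\delta\in(0,1]$ on a uniform $(k-1)$-set. Then, on a uniform $k$-set,
$$\mathbb P\big(\hat S=S,\ T\le(1-\eta)T^*(n,k,\delta)\big)\le n^{-\Omega(1)}.$$

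*Proof.* Let $t=\lfloor(1-\eta)T^*\rfloor$. If the algorithm asks for more than $t$ tests, stop it and output $\varnothing$. If it uses fewer, pad with empty pools. The modified algorithm satisfies the hypothesis of Lemma 5, and it suffices to bound its success probability.

Take $q$ from (6). Put $d_u=\mathrm{KL}(W_u\|W_q)$ for $u\in\{0,1\}$, and $\Delta=d_0-d_1=-I'(q)\ge0$. The tangent to $I$ at $q$ is $p\mapsto d_0-\Delta p$, so $d_0\ge C$. In both cases of (6),
$$d_0T^*=k\ell+\frac\Delta D\,k\Lambda.\tag{7}$$

Let $U_s$ indicate that $X_s$ is positive, and define
$$\iota_s=\log\frac{W_{U_s}(Y_s)}{W_q(Y_s)},\qquad Z_s=\iota_s+\begin{cases}\frac\Delta D\log\frac{W_1(Y_s)}{W_0(Y_s)}&\text{if }|X_s\cap S|=1,\\0&\text{otherwise.}\end{cases}$$

*The sum of the $Z_s$ is rarely large.* Condition on $S$, the seed and the earlier outcomes. The mean of $Z_s$ is then $d_0$, $d_1+\Delta$ or $d_1$, according as the pool has zero, one or several defectives. In each case it is at most $d_0$.

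Let $\omega$ be the least positive entry of $W_0$ and $W_1$. Under the same conditioning, $\iota_s\ge\log\omega$, its mean is at most $d_0$, and each of its values has probability at least $\omega$. So $\iota_s\le(d_0+\log(1/\omega))/\omega$. Since $d_0\ge C$ and $\Delta\le d_0$, we get $|Z_s|=O(d_0)$. Azuma's inequality gives
$$\mathbb P\Big(\sum_sZ_s\ge(1-\eta/2)d_0T^*\Big)\le e^{-\Omega(T^*)}\le n^{-\Omega(1)}.\tag{8}$$

*Success forces the sum to be large.* Let $\mathbb Q$ be the law under which the outcomes are i.i.d. from $W_q$. Changing measure gives
$$\mathbb E\big[\mathbf 1\{\hat S=S\}e^{-\sum_s\iota_s}\big]\le\binom nk^{-1}\sum_{|S|=k}\mathbb Q(\hat S=S)\le\binom nk^{-1}\le e^{-k\ell}.$$
Fix $\gamma>0$. Apply Markov's inequality to this bound and to Lemma 5, and use Jensen's inequality $e^{-\frac1k\sum_iL_i}\le\frac1k\sum_ie^{-L_i}$. Outside an event of probability at most $2n^{-\gamma}$, success implies
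$$\sum_s\iota_s\ge k\ell-\gamma\log n,\qquad\sum_{i\in S}L_i\ge k(\Lambda-\gamma\log n-\log2).\tag{9}$$
By (7), $T^*\ge k\log n/D$ and $d_0\ge\max\{C,\Delta\}$, these inequalities give
$$\sum_sZ_s=\sum_s\iota_s+\frac\Delta D\sum_iL_i\ge\big(1-\gamma D/C-\gamma-o(1)\big)d_0T^*.$$
For small enough $\gamma$ and large $n$, this implies the event in (8). ∎

Taking $\delta=1$ proves Theorem 1(b). Under the hypothesis of Theorem 2(b), the proposition gives $\mathbb P(T>(1-\eta)T^*)\ge1-\delta-o(1)$ for every fixed $\eta$. This proves Theorem 2(b).

## 4. The three-stage algorithm

### 4.1 Two standard subroutines

Let $\mathcal Y_+=\{y:W_1(y)>W_0(y)\}$ and $w_u=W_u(\mathcal Y_+)$, so that $w_1>w_0$.

A *repetition test* tests one pool $a$ times. It declares the pool positive if the fraction of outcomes in $\mathcal Y_+$ exceeds $(w_0+w_1)/2$. By Hoeffding's inequality, its error is at most $e^{-a(w_1-w_0)^2/2}$.

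**Lemma 7 (clean-up).** Given $U\subseteq[n]$ and an integer $h\ge0$, there is a one-stage procedure with $O(h\log n)$ tests that outputs a subset of $U$. If $|S\cap U|\le h$, the output is $S\cap U$ with probability at least $1-1/n$.

*Proof.* If $h=0$, output $\varnothing$. Otherwise repeat the following $O(\log n)$ times: assign the items of $U$ independently and uniformly to $2h$ pools, and test each pool.

In each repetition, the outcome of the pool containing $j$ lies in $\mathcal Y_+$ with probability $w_1$ if $j\in S$. If $j\notin S$, this probability is at most $(w_0+w_1)/2$. Threshold the empirical frequency midway between these values. By Hoeffding's inequality, each item is misclassified with probability at most $n^{-2}$. ∎

### 4.2 Parameters

Fix $\varepsilon\in(0,1/20)$ with
$$\frac{1+3\varepsilon}{(1-7\varepsilon)(1-\varepsilon)}\le1+\frac\eta2.$$
The algorithm receives $n$, $\delta\in(0,1]$ and an integer $\kappa\in[1,2n]$, which is a guess for $k$. Call $\kappa$ *valid* if $1\le k\le n/2$ and $k\le\kappa\le4k$.

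Let $\mathcal P=[p_0/2,1-\varepsilon]$, and let $p\in\mathcal P$ attain
$$m=\min_{p\in\mathcal P}\max\left\{\frac{\log(4n/\kappa)}{I(p)},\frac\Lambda{pD}\right\}.$$
We always have $m=\Theta(\Lambda)$. For valid $\kappa$, take $q$ from (6). The point $(1-\varepsilon)q$ lies in $\mathcal P$, and $I((1-\varepsilon)q)\ge(1-\varepsilon)I(q)$ by concavity. Since $I$ is bounded away from zero on $\mathcal P$,
$$km\le T^*/(1-\varepsilon)+O(k).\tag{10}$$

Let $g=\lceil3/\varepsilon\rceil$. Choose a constant $a$ such that a repetition test of length $a$ has error at most $\varepsilon/(4g)$.

A word $x\in\{0,1\}^b$ *fits* an outcome sequence $y$ of length $b$ if
$$\prod_{s=1}^b\frac{W_{x_s}(y_s)}{W_p(y_s)}\ge e^{(1-\varepsilon)bI(p)}\quad\text{and}\quad\prod_{s=1}^b\frac{W_{x_s}(y_s)}{W_0(y_s)}\ge e^{(1-\varepsilon)bpD}.\tag{11}$$
Choose a constant $b$ so large that the following hold for all $p\in\mathcal P$:

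- $4ga\le\varepsilon b$.
- $\log2\le\varepsilon bI(p)$, and hence also $\log2\le\varepsilon bpD$.
- If the pairs $(x_s,y_s)$ are i.i.d. with $x_s\sim\mathrm{Ber}(p)$ and $y_s\sim W_{x_s}$, then $x$ fits $y$ with probability at least $1-\varepsilon/3$.

The last condition can be met by Chebyshev's inequality. Indeed, the logarithms of the factors in (11) are almost surely bounded, uniformly on $\mathcal P$, and have means $I(p)$ and $pD$.

Finally, set
$$R=\left\lceil\frac m{(1-7\varepsilon)b}\right\rceil.$$
Then $R=\Theta(\Lambda)=\Omega(\log n)$, and
$$(1-7\varepsilon)RbI(p)\ge\log(4n/\kappa),\qquad(1-7\varepsilon)RbpD\ge\Lambda.\tag{12}$$

### 4.3 The algorithm

There are $R$ independent *layers*. In each layer, each item independently receives a uniform *bin* in $[g\kappa]$ and a *word* of $b$ independent $\mathrm{Ber}(p)$ bits.

**Stage 1.** Apply a repetition test of length $a$ to every bin of every layer. *Flag* the bins declared positive.

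**Stage 2.** Make $b$ tests for each flagged bin. The $s$-th pool consists of the items in the bin whose word has $s$-th bit $1$.

Say that item $j$ *matches* in a layer if its bin is flagged and its word fits that bin's Stage 2 outcomes. For $A\subseteq[n]$, let
$$N_j(A)=\#\{\text{layers in which }j\text{ matches and its bin contains no member of }A\setminus\{j\}\}.$$
This count can only decrease as $A$ grows. Compute
$$K=\{j:N_j(\varnothing)\ge(1-3\varepsilon)R\},\qquad G=\{j:N_j(K)\ge(1-3\varepsilon)R\}\subseteq K.$$

**Stage 3.** Apply Lemma 7 to $U=[n]\setminus G$ with $h=\lfloor\kappa/\log n\rfloor$, and call the result $H$. Output
$$\hat S=H\cup\{j\in G:N_j(G\cup H)\ge(1-4\varepsilon)R\}.$$

### 4.4 Correctness

Fix $S$. The layers, including their outcomes in Stages 1 and 2, are independent.

**Lemma 8.** In each layer, for any $\kappa$ and any $j\notin S$,
$$\mathbb P(j\text{ matches})\le e^{-(1-\varepsilon)bI(p)},$$
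$$\mathbb P(j\text{ matches and its bin has no defective})\le e^{-(1-\varepsilon)bpD}.$$
If $\kappa$ is valid and $i\in S$, then with probability at least $1-\varepsilon$, item $i$ matches and is the only defective in its bin.

*Proof.* Let $j\notin S$. Condition on the bin assignments and flags, and suppose the bin of $j$ is flagged. The word $x$ of $j$ is independent of the bin's outcomes $y$. For every $y$, the first product in (11) has mean $1$ over $x$. If the bin has no defective, then $y\sim W_0^{\otimes b}$, so for every $x$ the second product has mean $1$ over $y$. Markov's inequality gives both bounds.

Now let $i\in S$. It shares its bin with another defective with probability at most $1/g\le\varepsilon/3$. Its bin is unflagged with probability at most $\varepsilon/3$. Given that neither happens, its word fails to fit with probability at most $\varepsilon/3$. ∎

**Lemma 9 (no false positives).** For every $S$ and $\kappa$, the following holds with probability at least $1-\delta n^{-\varepsilon}$: if $H\subseteq S\subseteq G\cup H$, then $\hat S\subseteq S$.

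*Proof.* Suppose $H\subseteq S\subseteq G\cup H$ and $j\in\hat S\setminus S$. Then $j\in G$, and
$$N_j(S)\ge N_j(G\cup H)\ge(1-4\varepsilon)R.$$
Apply Lemma 8 and a union bound over items and sets of layers. The probability that some $j\notin S$ has $N_j(S)\ge(1-4\varepsilon)R$ is at most
$$n2^Re^{-(1-4\varepsilon)(1-\varepsilon)RbpD}\le ne^{-(1-6\varepsilon)RbpD}\le ne^{-(1+\varepsilon)\Lambda}\le\delta n^{-\varepsilon}.$$
The middle inequality uses (12). ∎

**Lemma 10.** If $\kappa$ is valid, then with probability $1-o(1)$ we have $H=S\setminus G$, $|H|\le h$ and $\hat S=S$.

*Proof.* *Step 1: few defectives lie outside $G$.* Call a layer *clean* for $i\in S$ if $i$ matches there and is the only defective in its bin. Let $V$ be the set of defectives with fewer than $(1-2\varepsilon)R$ clean layers, and let $F=K\setminus S$.

Lemma 8 and Hoeffding's inequality give $\mathbb E|V|\le ke^{-2\varepsilon^2R}$. Lemma 8 and (12) give
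$$\mathbb E|F|\le n2^Re^{-(1-3\varepsilon)(1-\varepsilon)RbI(p)}\le ne^{-(1-5\varepsilon)RbI(p)}\le\frac\kappa4\,4^{-R}\le k4^{-R}.$$
Since $R=\Omega(\log n)$, Markov's inequality shows that with probability $1-o(1)$,
$$|V|+|F|/\varepsilon\le k/\log n.\tag{13}$$

A defective outside $V\cup G$ shares its bin with a member of $F$ in more than $\varepsilon R$ of its clean layers. In a given layer, a given member of $F$ can do this to at most one defective, because the bin in question contains only one. So there are at most $|F|R/(\varepsilon R)$ such defectives, and
$$|S\setminus G|\le|V|+|F|/\varepsilon.$$
Thus (13) implies $|S\setminus G|\le h$. By Lemma 7, $H=S\setminus G$ with probability $1-o(1)$. By Lemma 9, also $\hat S\subseteq S$ with probability $1-o(1)$.

*Step 2: no defective in $G$ is discarded.* Suppose (13) holds, $H=S\setminus G$, and some $j\in S\cap G$ is not in $\hat S$. Then $N_j(K)-N_j(G\cup H)>\varepsilon R$. Since $G\cup H\subseteq K\cup S$, there is a set $J$ of $\lfloor\varepsilon R\rfloor$ layers in each of which $j$ shares its bin with a member of $S\setminus K$. That member is not $j$, because $j\in K$.

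The set $S\setminus K$ depends on the layers in $J$, so we replace it by a larger set that does not. For each fixed set $J$ of $\lfloor\varepsilon R\rfloor$ layers, define
$$V_J=\{i\in S:i\text{ matches in fewer than }(1-3\varepsilon)R\text{ layers outside }J\}.$$
Then $S\setminus K\subseteq V_J\subseteq V$. So for some $j\in S$ and some $J$, the following event occurs:

> $|V_J|\le k/\log n$, and in every layer of $J$, item $j$ shares its bin with a member of $V_J\setminus\{j\}$.

Fix $j$ and $J$, and condition on the layers outside $J$. These determine $V_J$. In each layer of $J$, independently, the required collision has probability at most $|V_J|/(g\kappa)$. Hence the event has probability at most $(\log n)^{-\lfloor\varepsilon R\rfloor}$.

The union bound over $j$ and $J$ gives
$$k2^R(\log n)^{-\lfloor\varepsilon R\rfloor}=o(1),$$
because $R=\Omega(\log n)$. ∎

### 4.5 Number of tests

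For every $S$ and $\kappa$, the algorithm uses $O(n\Lambda)$ tests. Now suppose $\kappa$ is valid.

- Stage 1 uses $Rg\kappa a\le\varepsilon kRb$ tests.
- Stage 2 uses $b$ tests per flagged bin. At most $kR$ bins contain defectives. The number of other flagged bins is stochastically dominated by $\mathrm{Bin}(4gkR,\varepsilon/(4g))$. This has mean $\varepsilon kR$ and is at most $2\varepsilon kR$ with probability $1-o(1)$.
- Stage 3 uses $O(k)$ tests.

By (10), both in expectation and with probability $1-o(1)$, the total is at most
$$(1+3\varepsilon)kRb+O(k)\le(1+\eta/2)T^*+O(k).\tag{14}$$

**Proof of Theorem 1(a).** Take $\kappa=k$ and $\delta=1$, and abort if the next stage would exceed the budget $(1+\eta)T^*$. Since $k=o(T^*)$, (14) shows that aborting has probability $o(1)$. Lemma 10 gives correctness. Each layer and each repetition in Lemma 7 takes $O(n)$ operations, for a total of $O(n\log n)$. ∎

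## 5. Unknown $k$: proof of Theorem 2(a)

An *attempt* consists of three steps.

1. **Estimate $k$.** For $\kappa=1,2,4,\dots$, test $O(\log n)$ independent random pools, each including each item independently with probability $1-2^{-1/\kappa}$. An outcome lies in $\mathcal Y_+$ with probability $w_1-(w_1-w_0)2^{-k/\kappa}$. So these tests estimate $2^{-k/\kappa}$ to within $0.1$, except with probability $n^{-3}$. Stop when the estimate is at least $0.6$ or $\kappa\ge n$.
2. **Recover.** Run the algorithm of Section 4.3 with this $\kappa$ and the given $\delta$.
3. **Check.** Reject if $|H|>h$. Otherwise apply repetition tests with error at most $(\delta/n)^2$ to $[n]\setminus\hat S$ and to each singleton $\{j\}$ with $j\in H$. Accept $\hat S$ if the first pool is declared negative and all the others positive.

Make independent attempts until one accepts. After $\lceil\log n\rceil$ rejections, fall back to classifying every item by its own repetition test with error at most $(\delta/n)^2$.

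*Error.* Fix any $S$. If an attempt accepts and its checks are correct, then $H\subseteq S\subseteq\hat S\subseteq G\cup H$. Lemma 9 holds for every $\kappa$, so $\hat S=S$ outside an event of probability $\delta n^{-\varepsilon}$. The total error is therefore at most
$$\lceil\log n\rceil\big(\delta n^{-\varepsilon}+(n+1)\delta^2/n^2\big)+\delta^2/n,$$
which is at most $\delta$ for large $n$.

*Cost.* Let $1\le k\le n/2$. With probability at least $1-n^{-2}$, all estimates in Step 1 are accurate. In that case Step 1 continues while $\kappa<k$ and stops at the latest when $\kappa\ge2k$. So it returns a valid $\kappa$ after $O(\log(2k)\log n)$ tests. In every case an attempt costs $O(n\Lambda)$ tests.

By (14), the expected cost of an attempt is at most
$$(1+\eta/2)T^*+O\Big(k+\log(2k)\log n+\Big(1+\frac k{\log n}\Big)\Lambda\Big).$$
Since $T^*=\Theta(k\Lambda)$, this is at most $(1+3\eta/4)T^*$ when $k\ge k_0$ and $k_0$ is large.

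By Lemma 10, each attempt accepts with probability $1-o(1)$, so the expected number of attempts is $1+o(1)$. The fallback costs $O(n\Lambda)$ and is reached with probability at most $n^{-2}$ for large $n$. Hence $\mathbb ET\le(1+\eta)T^*$. ∎

## 6. Two stages do not suffice: proof of Theorem 3

Suppose the theorem fails. A diagonal argument gives two-stage algorithms with error $o(1)$ and $t=(1+o(1))T^*(n,k)$ tests. By fixing the seed and padding, we may assume that they are deterministic and make exactly $t$ tests. With $q\ge1/2$ as in (4),
$$tI(q)\sim k\ell,\qquad tqD\sim k\log n.$$

*Step 1: the first stage has $o(t)$ tests.* Let $u_s$ be the probability that pool $s$ is positive, and let $v_s\le u_s$ be the probability that it contains exactly one defective. Fano's inequality and the chain rule give
$$\sum_sI(u_s)\ge(1-o(1))k\ell=tI(q)-o(t).$$
By (9) with $\delta=1$ and $\gamma$ arbitrarily small, $\sum_iL_i\ge(1-o(1))k\log n$ with probability $1-o(1)$. Also $|\sum_iL_i|=O(t)$ and $\mathbb E\sum_iL_i=D\sum_sv_s$. Therefore
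$$\sum_su_s\ge\sum_sv_s\ge tq-o(t).$$

For some $c>0$ we have $I(u)\le I(q)+I'(q)(u-q)-c(u-q)^2$ for all $u$, and $I'(q)\le0$. Summing over $s$ gives $\sum_s(u_s-q)^2=o(t)$. Consequently
$$\sum_su_s=tq+o(t),\qquad\sum_s(u_s-v_s)=o(t),\tag{15}$$
and all but $o(t)$ tests have $u_s\ge1/4$.

A first-stage pool is a fixed set. If it has $u_s\ge1/4$, then it has at least $n/(4k)$ items. By the Poisson limit of the hypergeometric distribution, it then satisfies
$$u_s-v_s\ge\mathbb P(\mathrm{Poisson}(1/4)\ge2)-o(1).$$
By (15), the first stage has only $o(t)$ tests.

*Step 2: too many defectives receive too little evidence.* Fix a small $x\in(0,1/2)$. Let $\mu_i$ be the number of second-stage tests that are solo for $i$. Call $i\in S$ *light* if $D\mu_i\le(1+x^2)\log n$ and the first stage contributes at most $x^2\log n$ to $L_i$.

By (15), $\mathbb E\sum_iD\mu_i\le(1+o(1))k\log n$. By Step 1, only $o(k)$ defectives violate the second condition. Markov's inequality shows that the expected fraction of light defectives is at least $x^2/(1+x^2)-o(1)\ge x^2/2$. So with probability at least $x^2/4$, there are at least $x^2k/4$ of them.

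Condition on $S$ and first-stage outcomes for which this holds. The second-stage pools are now fixed. Let $f_i$ count the flipped outcomes among the $\mu_i$ solo tests of $i$. The variables $f_i\sim\mathrm{Bin}(\mu_i,\rho)$ are independent, and the second stage contributes $D(\mu_i-2f_i)/(1-2\rho)$ to $L_i$.

Call a light $i$ *unlucky* if $f_i\ge(\rho+x)\mu_i$. An unlucky defective has
$$L_i\le x^2\log n+(1-2x)D\mu_i\le(1-2x+2x^2)\log n.$$
For $\mu\ge1$ and $f=\lceil(\rho+x)\mu\rceil$, the standard type bound gives
$$\mathbb P(\mathrm{Bin}(\mu,\rho)=f)\ge\frac{e^{-\mu\,\mathrm{KL}(f/\mu\|\rho)}}{\mu+1}\ge\frac1{\mu+1}\exp\Big(-\frac{2x^2\mu+2}{\rho(1-\rho)}\Big).$$
A light defective with $\mu_i=0$ is always unlucky. So, for large $n$, each light defective is unlucky with probability at least $n^{-Ax^2}$, where $A$ depends only on $\rho$.

Choose $x$ such that $Ax^2<\theta$ and $(A+2)x^2<x$. By Chebyshev's inequality, with conditional probability $1-o(1)$ there are at least $(x^2/8)kn^{-Ax^2}$ unlucky defectives. Thus, with probability at least $x^2/4-o(1)$,
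$$\frac1k\sum_ie^{-L_i}\ge\frac{x^2}8\,n^{-1+x}.$$
By Lemma 5 with $\delta=1$ and Markov's inequality, this event and success occur together with probability $O(n^{-x})$. So the error is at least $x^2/4-o(1)$, a contradiction. ∎

## 7. Known $k$ and small error: proof of Theorem 4

Fix $\eta\in(0,1)$.

*Upper bound.* Choose $x\in(0,1-2\rho)$ with $\mathrm{KL}(\rho+x\|1-\rho)\ge D/(1+\eta)$. Run the algorithm of Theorem 1(a), then test $[n]\setminus\hat S$ exactly $\lceil(1+\eta)\log(2/\delta)/D\rceil$ times. Accept if $|\hat S|=k$ and at most a fraction $\rho+x$ of these outcomes equal $1$. Otherwise start again.

A wrong $k$-set leaves a defective in the tested pool, so by the Chernoff bound it is accepted with probability at most $\delta/2$. Since $\delta\to0$, each attempt accepts with probability $1-o(1)$. The error is therefore at most $\delta$, and
$$\mathbb ET\le(1+\eta+o(1))\big(T^*(n,k)+\log(1/\delta)/D\big).$$

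*Lower bound.* Let $t=\lfloor(1-\eta)T^*(n,k)\rfloor$, and condition on the seed and the first $\min\{t,T\}$ outcomes. Apply Theorem 1(b) to the maximum a posteriori guess at this time. It shows that, with probability $1-o(1)$, every $k$-set has posterior probability at most $1/3$. By Markov's inequality, with probability at least $1-\eta$, the conditional error of the algorithm is at most $\delta/\eta$.

When both hold and $n$ is large, the algorithm has not yet stopped. Moreover, the $k$-sets can be split into two classes, each of posterior probability at least $1/3$. Let $P_1$ and $P_2$ be the laws of the remaining outcomes given each class. Under either law, the output identifies the class with error at most $3\delta/\eta$. By data processing, both $\mathrm{KL}(P_1\|P_2)$ and $\mathrm{KL}(P_2\|P_1)$ are at least $(1-o(1))\log(1/\delta)$.

Under both laws, each outcome is conditionally Bernoulli with parameter in $[\rho,1-\rho]$. By the chain rule, each test contributes at most $D$ to either divergence. So the conditional expected number of further tests is at least $(1-o(1))\log(1/\delta)/D$. Hence
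$$\mathbb ET\ge(1-\eta-o(1))\big(t+\log(1/\delta)/D\big).$$
Letting $\eta\to0$ completes the proof. ∎
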